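\documentclass[12pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\vp}{\varphi}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Lg}[1]{\mathbf{#1}}
\newcommand{\strict}{\Rightarrow}

\begin{document}

\sloppy

\title{A short proof of undecidability \\ for first-order modal and
  intuitionistic logics \\ with two variables and one monadic letter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Rybakov and Shkatov: positive
  first-order intuitionistic logic is undecidable with two individual
  variables and one monadic predicate letter, and so is the same
  fragment of every logic in the intervals $[\Lg{QBL},\Lg{QKC}]$ and
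  $[\Lg{QBL},\Lg{QFL}]$. The proof also yields their results on the
  modal logics between $\Lg{QK}$ and any of $\Lg{QGL}$, $\Lg{QGrz}$,
  and $\Lg{QKTB}$, and it covers both expanding and constant domains.
  It is a direct reduction from the tiling problem, with one formula
  scheme and one countermodel construction for all these logics.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Classical first-order logic becomes decidable if its predicate letters
are required to be monadic, and also if its formulas may use only two
individual variables~\cite{BGG97}. Neither restriction has this effect
in the modal or intuitionistic setting. For monadic languages this was
shown by Kripke~\cite{Kripke62} and by Maslov, Mints, and
Orevkov~\cite{MMO65}; for two variables, by Kontchakov, Kurucz, and
Zakharyaschev~\cite{KKZ05}.

Rybakov and Shkatov~\cite{RSh19} proved that undecidability survives
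with two variables and just one monadic letter, even in the positive
fragment of the intuitionistic logic $\Lg{QInt}$. They start from the
tiling formulas of~\cite{KKZ05} and eliminate, in turn, falsehood, the
binary letters, and all but one of the monadic letters. The last step
adapts a propositional construction~\cite{Rybakov08}, which uses a
recursively defined frame of rapidly growing width and formulas
describing its worlds. Visser's formal logic requires a modified frame,
and the modal logics require two further families of frames and
formulas. Later, Rybakov~\cite{Rybakov25} gave another proof for
$\Lg{QInt}$ and many other logics, which establishes the stronger
property of recursive inseparability. It passes through a special
tiling problem and classical theories of a binary predicate, and it
codes predicate letters by configurations of individuals.

Here we reduce the ordinary tiling problem directly to the one-letter
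fragments. We arrange the worlds of a model in levels, so that a simple
sentence with one letter $P$ says ``the level is at most $k$''. A
positive formula can then inspect the accessible worlds of level exactly
$k$, and so different levels can store unrelated information. Levels $1$
and $2$ store the two coordinates of a pair, and each of the levels
$3,\ldots,n$ stores a binary relation. This single device replaces all
the elimination steps, and the resulting countermodel is checked without
induction on formulas. From one logic to another, we change only the
sentences that define the levels and whether the order on the worlds is
closed under reflexivity and symmetry. Apart from standard facts about
Kripke semantics, we use only Berger's theorem~\cite{Berger66}.

Several ingredients are borrowed. Grid cells are represented by pairs of
individuals, as in the classical $\forall\exists\forall$
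reduction~\cite{KMW62}. A world that marks an individual takes the place
of a third variable, as in~\cite{KKZ05}. Coding a pair by a world is
Kripke's trick~\cite{Kripke62}, and the extra disjunct that makes such
worlds harmless comes from~\cite{RSh19}. Telling letters apart by the
depth of attached worlds is familiar from propositional modal
logic~\cite{Halpern95,ChRyb03}. Our level sentences are one-letter
versions of the well-known formulas bounding the height of a frame
(see~\cite{ChZ,GShS}).

Section~\ref{sec:modal} carries out the construction in modal notation
and obtains the modal results. Section~\ref{sec:int} reads the same
formulas intuitionistically. Section~\ref{sec:discussion} describes the
limits of the method.

\section{Modal logics}
\label{sec:modal}

\subsection{Syntax and semantics}

Modal formulas are built from atomic ones with $\top$, $\bot$, $\wedge$,
$\vee$, $\to$, $\Box$, $\forall$, and $\exists$. There are no individual
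constants, function symbols, or equality. We write $\vp\strict\psi$ for
$\Box(\vp\to\psi)$. Both arrows bind more weakly than $\wedge$
and~$\vee$.

A model $\langle W,R,D,I\rangle$ consists of a binary relation $R$ on a
non-empty set $W$ of worlds, non-empty domains $D(w)$ such that
$D(w)\subseteq D(w')$ whenever $wRw'$, and an interpretation $I(w,P)$ of
each letter $P$ over each $D(w)$. At a world $w$, the Boolean
connectives are classical, the quantifiers range over $D(w)$, and $\Box$
ranges over the $R$-successors of~$w$. We write $\vp[a,b]$ for
$\vp(x,y)$ evaluated at the individuals $a$ and~$b$.

Let $\Lg{QK}$, $\Lg{QGL}$, $\Lg{QGrz}$, and $\Lg{QKTB}$ be the least
quantified extensions of the corresponding propositional logics, and let
$L\oplus\mathit{bf}$ be the extension of $L$ by the Barcan formula. We
use the following standard facts (see~\cite{GShS}). Every sentence true
at all worlds of all models belongs to $\Lg{QK}$. A model with a constant
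domain verifies
\begin{itemize}
\item $\Lg{QGL}\oplus\mathit{bf}$, if $R$ is a strict partial order of
  finite height;
\item $\Lg{QGrz}\oplus\mathit{bf}$, if $R$ is a reflexive partial order
  of finite height;
\item $\Lg{QKTB}\oplus\mathit{bf}$, if $R$ is reflexive and symmetric.
\end{itemize}

\subsection{Sublogics of QGL, QGrz, and QKTB}
\label{sec:construction}

A tile type $t$ is a quadruple of colours $\mathit{left}(t)$,
$\mathit{right}(t)$, $\mathit{up}(t)$, $\mathit{down}(t)$. A
\emph{tiling} by a finite set $T$ of tile types is a map
$\tau\colon\nat\times\nat\to T$ such that, for all
$i,j\in\nat=\{0,1,\ldots\}$,
\[
  \mathit{right}(\tau(i,j))=\mathit{left}(\tau(i+1,j)),\qquad
  \mathit{up}(\tau(j,i))=\mathit{down}(\tau(j,i+1)).
\]
It is undecidable whether a given $T$ admits a tiling~\cite{Berger66}.
We may assume that $|T|\geqslant 2$, and we name the tile types by
numbers so that $T=\{6,\ldots,n\}$.

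Fix a monadic letter $P$ and sentences $\delta_1,\ldots,\delta_n$. These
sentences will be chosen later; the intended meaning of $\delta_k$ is
``the level is at most $k$''. For $3\leqslant k\leqslant n$, put
\begin{align*}
  F(x) &= \delta_1\strict P(x),\\
  G(y) &= \delta_2\strict \delta_1\vee P(y),\\
  \rho_k(x,y) &= \delta_n\vee
     \bigl(\delta_k\strict\delta_{k-1}\vee F(x)\vee G(y)\bigr).
\end{align*}
The free occurrences of $x$ and $y$ in $\rho_k$ lie outside all
quantifiers, so we can swap or identify them without using new
variables. For $t\in T$, we read $\rho_t(x,y)$ as ``the cell
$\langle x,y\rangle$ has type~$t$''. The remaining three formulas,
\[
  U(x)=\rho_3(x,x),\qquad C(x)=\rho_4(x,x),\qquad S(x,y)=\rho_5(x,y),
\]
are read as ``$x$ is a coordinate'', ``$x$ is marked'', and ``$y$
follows $x$''. The marked row and the marked column are described by
\[
  H_t(x)=\exists y\,(C(y)\wedge\rho_t(x,y)),\qquad
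  V_t(x)=\exists y\,(C(y)\wedge\rho_t(y,x)).
\]
Exchanging $x$ and $y$ gives $H_t(y)$ and $V_t(y)$. Let $M(x,y)$ be the
disjunction of all the formulas
\[
  \begin{array}{ll}
    H_t(x)\wedge H_{t'}(y), &
      \text{where } \mathit{right}(t)\ne\mathit{left}(t'),\\[2pt]
    V_t(x)\wedge V_{t'}(y), &
      \text{where } \mathit{up}(t)\ne\mathit{down}(t').
  \end{array}
\]
There is at least one disjunct, because $|T|\geqslant2$. Finally, put
\begin{align*}
  \mu &= \exists x\,\exists y\,(S(x,y)\wedge M(x,y)),\\
  \alpha &= \forall x\,\exists y\,
     \bigl(\Box U(y)\wedge(U(x)\strict S(x,y))\bigr),\\
  \beta &= \forall x\,\forall y\,\textstyle\bigvee_{t\in T}
     \bigl(U(x)\wedge U(y)\strict\rho_t(x,y)\bigr),\\
  \gamma &= \exists x\,\bigl(\Box U(x)\wedge(C(x)\strict\mu)\bigr).
\end{align*}
Informally, $\alpha$ supplies a sequence of coordinates, $\beta$ puts a
tile on every cell, and $\gamma$ says that marking some coordinate
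reveals a mismatch.

\begin{lemma}
  \label{lem:tiling}
  Let $\delta_1,\ldots,\delta_n$ be arbitrary sentences. If $\alpha$ and
  $\beta$ are true and $\gamma$ is false at a world $u$ of some model,
  then $T$ admits a tiling.
\end{lemma}

\begin{proof}
  Applying $\alpha$ repeatedly, we find $a_0,a_1,\ldots\in D(u)$ such
  that $\Box U[a_i]$ and $U[a_i]\strict S[a_i,a_{i+1}]$ are true at $u$
  for all~$i$. Using $\beta$, choose $\tau(i,j)\in T$ so that
  $U[a_i]\wedge U[a_j]\strict\rho_{\tau(i,j)}[a_i,a_j]$ is true at~$u$.
  Then every successor of $u$ satisfies $S[a_i,a_{i+1}]$ and
  $\rho_{\tau(i,j)}[a_i,a_j]$ for all $i$ and~$j$.

  Fix $j$. Since $\gamma$ is false at $u$, some successor $v$ of $u$
  satisfies $C[a_j]$ and refutes~$\mu$. For every $i$, the world $v$
  then satisfies $H_{\tau(i,j)}[a_i]$ and $V_{\tau(j,i)}[a_i]$ and
  refutes $M[a_i,a_{i+1}]$. By the definition of $M$, we get
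  $\mathit{right}(\tau(i,j))=\mathit{left}(\tau(i+1,j))$ and
  $\mathit{up}(\tau(j,i))=\mathit{down}(\tau(j,i+1))$.
\end{proof}

For the converse, let $\tau$ be a tiling. We build a model with the
constant domain $\nat$, in which the coordinates are the elements of
$N=\{2,3,\ldots\}$. Its \emph{main} worlds are $r_2$, $r_1$, $r_0$, and
$v_c$ for $c\in N$. They are ordered by $r_2<r_1<r_0<v_c$, the worlds
$v_c$ being pairwise incomparable. At a main world $w$, we want $\rho_k$
to define the following relation $E_k(w)\subseteq N\times N$:
\[
  \begin{array}{lcl}
    E_3(w) &=& \{\langle a,a\rangle : a\in N\};\\[2pt]
    E_4(w) &=& \{\langle c,c\rangle\} \text{ if $w=v_c$, and }
               \varnothing \text{ if $w\in\{r_0,r_1,r_2\}$};\\[2pt]
    E_5(w) &=& \{\langle a,a+1\rangle : a\in N\};\\[2pt]
    E_t(w) &=& \{\langle a,b\rangle\in N\times N : \tau(a,b)=t\},
               \text{ for } t\in T.
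  \end{array}
\]
To this end, we add \emph{auxiliary} worlds $s_k$
($0\leqslant k\leqslant n$), $f_a$, $g_b$, and $e^k_{ab}$
($3\leqslant k\leqslant n$), for all $a,b\in\nat$. The following table
gives the level $\ell(w)$ of each world, interprets $P$, and completes
the definition of~$<$. No main world lies above an auxiliary one.
\begin{center}
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{l|l|l|l}
    $w$ & $\ell(w)$ & $I(w,P)$ & auxiliary worlds $w'$ with $w<w'$\\
    \hline
    $s_k$ & $k$ & $\{k,k+1,\ldots\}$ & $s_j$ for $j<k$\\
    $f_a$ & $1$ & $\{1,2,\ldots\}-\{a\}$ & $s_0$\\
    $g_b$ & $2$ & $\{2,3,\ldots\}-\{b\}$ & $s_0$, $s_1$\\
    $e^k_{ab}$ & $k$ & $\varnothing$ & $f_a$, $g_b$, and $s_j$ for $j<k$\\
    main & $n+1$ & $\varnothing$ &
      all except the $e^k_{ab}$ with $\langle a,b\rangle\in E_k(w)$
  \end{tabular}
\end{center}
The relation $<$ is transitive: this is clear from the table once we
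note that $E_k(w)\subseteq E_k(w')$ for main worlds $w<w'$. Thus $<$ is
a strict partial order of finite height, with greatest world~$s_0$. The
table also shows that
\begin{itemize}
\item[(i)] if $w<w'$, then $I(w,P)\subseteq I(w',P)$, and
  $\ell(w')<\ell(w)$ unless both worlds are main;
\item[(ii)] if $k<\ell(w)$, then $w<s_k$ and $k\in I(s_k,P)-I(w,P)$.
\end{itemize}

Let $R$ be any one of three relations: $<$, its reflexive closure
$\leqslant$, or its reflexive and symmetric closure. Denote the resulting
model by~$\M_R$. In all three cases, (i) implies that
\begin{itemize}
\item[(iii)] if $\ell(w')<\ell(w)$, then $wRw'$ is equivalent to $w<w'$.
\end{itemize}
We say that $\delta_1,\ldots,\delta_n$ \emph{define the levels} of
$\M_R$ if each $\delta_k$ is true exactly at the worlds of level at
most~$k$.

\begin{lemma}
  \label{lem:levels}
  Let
  \[
    \lambda_0=\forall x\,P(x),\qquad
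    \lambda_{k+1}=\forall x\,\bigl(P(x)\vee(P(x)\strict\lambda_k)\bigr).
  \]
  Then $\lambda_1,\ldots,\lambda_n$ define the levels of $\M_R$.
\end{lemma}

\begin{proof}
  We use induction on $k$, starting with $\lambda_0$, which is true
  exactly at~$s_0$. Assume the claim for some $k<n$.

  Let $\ell(w)\leqslant k+1$. Suppose that $P[a]$ is false at $w$ and
  true at a successor $w'$ of~$w$. By~(i), we cannot have
  $w'\leqslant w$, so $w<w'$. As $w$ is auxiliary,
  $\ell(w')\leqslant k$, and so $\lambda_k$ is true at~$w'$. Hence
  $\lambda_{k+1}$ is true at~$w$.

  Let $\ell(w)>k+1$. By~(ii), $P[k+1]$ is false at $w$ and true at its
  successor $s_{k+1}$, where $\lambda_k$ is false. Hence $\lambda_{k+1}$
  is false at~$w$.
\end{proof}

\begin{lemma}
  \label{lem:relations}
  Suppose that $\delta_1,\ldots,\delta_n$ define the levels of $\M_R$.
  Let $3\leqslant k\leqslant n$ and $a,b\in\nat$. Then $\rho_k[a,b]$ is
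  true at every auxiliary world, and it is true at a main world $w$ if,
  and only if, $\langle a,b\rangle\in E_k(w)$.
\end{lemma}

\begin{proof}
  The disjunct $\delta_n$ is true exactly at the auxiliary worlds. So,
  by~(iii), $\rho_k[a,b]$ fails at a main world $w$ just when $F[a]$ and
  $G[b]$ both fail at some $u>w$ of level~$k$. By~(iii) again, $F[a]$
  fails at such a $u$ just when $P[a]$ fails at a world of level at most
  $1$ above $u$, and $G[b]$ fails at $u$ just when $P[b]$ fails at a
  world of level $2$ above~$u$.

  If $\langle a,b\rangle\notin E_k(w)$, then $e^k_{ab}>w$, and both
  formulas fail at $e^k_{ab}$ because of $f_a$ and~$g_b$.

  If $\langle a,b\rangle\in E_k(w)$, then $a,b\geqslant2$, so $P[a]$ and
  $P[b]$ hold at $s_0$, $s_1$, and~$s_2$. Both formulas can therefore
  fail at $u$ only if $u<f_a$ and $u<g_b$. The only such world of level
  $k$ is $e^k_{ab}$, and it is not above~$w$.
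\end{proof}

\begin{lemma}
  \label{lem:countermodel}
  Suppose that $\delta_1,\ldots,\delta_n$ define the levels of $\M_R$.
  Then $\alpha$ and $\beta$ are true at every world of $\M_R$, and
  $\gamma$ is false at~$r_0$.
\end{lemma}

\begin{proof}
  Let $a,b\in\nat$ and $a'=\max(a+1,2)$. By Lemma~\ref{lem:relations},
  the formulas
  \[
    U[a'],\qquad U[a]\to S[a,a'],\qquad
    U[a]\wedge U[b]\to\rho_{\tau(a,b)}[a,b]
  \]
  are true at all worlds, main and auxiliary. Hence so are $\alpha$
  and~$\beta$.

  Suppose that $\Box U[c]$ is true at~$r_0$. Then $U[c]$ is true at
  $v_2$, so $c\in N$. At $v_c$, the formula $C$ holds of $c$ and of
  nothing else. So, at that world, $H_t[a]$ implies $\tau(a,c)=t$,
  $V_t[a]$ implies $\tau(c,a)=t$, and $S[a,b]$ implies $b=a+1$. Since
  $\tau$ is a tiling, $\mu$ is false at~$v_c$. Thus $C[c]\strict\mu$ is
  false at $r_0$, and $\gamma$ has no witness there.
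\end{proof}

\begin{theorem}
  \label{thm:modal}
  Let $L$ contain $\Lg{QK}$ and be contained in one of
  $\Lg{QGL}\oplus\mathit{bf}$, $\Lg{QGrz}\oplus\mathit{bf}$, and
  $\Lg{QKTB}\oplus\mathit{bf}$. Then the fragment of $L$ with two
  variables and one monadic letter is undecidable.
\end{theorem}

\begin{proof}
  Take $\delta_k=\lambda_k$. The sentence $\alpha\wedge\beta\to\gamma$
  is computable from $T$ and uses only $P$, $x$, and~$y$. If $T$ admits
  no tiling, it belongs to $\Lg{QK}$ by Lemma~\ref{lem:tiling}. If $T$
  admits a tiling, then, by Lemmas~\ref{lem:levels}
  and~\ref{lem:countermodel}, it is refuted in all three models $\M_R$,
  one of which verifies~$L$. So it belongs to $L$ exactly when $T$
  admits no tiling.
\end{proof}

\begin{corollary}
  Two variables and one monadic letter suffice for the undecidability of
  $\Lg{QK}$, $\Lg{QD}$, $\Lg{QT}$, $\Lg{QKB}$, $\Lg{QKTB}$, $\Lg{QK4}$,
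  $\Lg{QS4}$, $\Lg{QGL}$, and $\Lg{QGrz}$, with or without the Barcan
  formula.
\end{corollary}

\section{Intuitionistic and related logics}
\label{sec:int}

\subsection{Syntax and semantics}

The intuitionistic language has no primitive $\Box$; in it, $\Box\vp$
abbreviates $\top\to\vp$. A formula is \emph{positive} if it does not
contain~$\bot$. Call a model \emph{hereditary} if $R$ is transitive and
antisymmetric and $wRw'$ implies $I(w,P)\subseteq I(w',P)$ for every
letter~$P$.

Given an intuitionistic formula $\vp$, form the modal formula
$\vp^\circ$ by replacing each $\to$ with $\strict$ and putting $\Box$ in
front of each maximal block of universal quantifiers. The formula $\vp$
is true at a world of a hereditary model if $\vp^\circ$ is true there in
the modal sense. These are the truth conditions used in~\cite{RSh19}. On
reflexive models, they agree with the usual intuitionistic ones.

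The logic $\Lg{QInt}$ consists of the formulas true in all reflexive
hereditary models, and $\Lg{QKC}$ is its extension by
$\neg p\vee\neg\neg p$. The logics $\Lg{QBL}$ and $\Lg{QFL}$ are the
quantified versions~\cite{RSh19} of Visser's basic and formal
logics~\cite{Visser81}. The former consists of the formulas true in all
hereditary models. The latter is sound for the hereditary models with no
infinite sequence $w_0Rw_1Rw_2\ldots$

To treat expanding and constant domains together, we use two larger
logics. Let $\Lg{QKC}^\ast$ be the set of formulas true in all reflexive
hereditary models with a constant domain and a greatest world. Let
$\Lg{QFL}^\ast$ be the set of formulas true in all irreflexive
hereditary models with a constant domain and of finite height. By
soundness, $\Lg{QKC}\subseteq\Lg{QKC}^\ast$ and
$\Lg{QFL}\subseteq\Lg{QFL}^\ast$.

\subsection{Undecidability results}

Let $\varepsilon_1,\ldots,\varepsilon_n$ be positive sentences that use
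only $P$ and~$x$. Define intuitionistic formulas $\hat\alpha$,
$\hat\beta$, and $\hat\gamma$ by repeating the definitions of
Section~\ref{sec:construction}, with $\varepsilon_k$ in place of
$\delta_k$ and $\to$ in place of~$\strict$. Put
\[
  \vp_T \;=\; \hat\alpha\wedge\hat\beta\to\Box\hat\gamma .
\]
This is a positive sentence that uses only $P$, $x$, and~$y$.

\begin{lemma}
  \label{lem:int}
  If $T$ admits no tiling, then $\vp_T\in\Lg{QBL}$. If $T$ admits a
  tiling, $R$ is $<$ or $\leqslant$, and
  $\varepsilon_1^\circ,\ldots,\varepsilon_n^\circ$ define the levels of
  $\M_R$, then $\M_R$ is a hereditary model refuting~$\vp_T$.
\end{lemma}

\begin{proof}
  Outside the sentences $\varepsilon_k$, the only universal quantifiers
  in $\vp_T$ are those at the front of $\hat\alpha$ and~$\hat\beta$.
  Hence $\vp_T^\circ$ is equivalent to
  \[
    \Box\alpha\wedge\Box\beta\strict\Box\gamma,
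  \]
  where $\alpha$, $\beta$, and $\gamma$ are built from
  $\delta_k=\varepsilon_k^\circ$. If this formula fails in a model, then
  some world satisfies $\Box\alpha\wedge\Box\beta$ and has a successor
  refuting~$\gamma$. Lemma~\ref{lem:tiling}, applied to that successor,
  yields a tiling. This proves the first claim. For the second, $\M_R$
  is hereditary by~(i). Since $r_2Rr_1Rr_0$,
  Lemma~\ref{lem:countermodel} shows that the displayed formula fails
  at~$r_2$.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $\Lg{QBL}\subseteq L\subseteq\Lg{QKC}^\ast$ or
  $\Lg{QBL}\subseteq L\subseteq\Lg{QFL}^\ast$. Then the positive
  fragment of $L$ with two variables and one monadic letter is
  undecidable.
\end{theorem}

\begin{proof}
  For every tiling, the model $\M_\leqslant$ verifies $\Lg{QKC}^\ast$
  and the model $\M_<$ verifies $\Lg{QFL}^\ast$. It suffices to give, in
  each case, explicit sentences $\varepsilon_k$ whose translations
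  define the levels of the corresponding model. Then $\vp_T$ is
  computable from $T$ and, by Lemma~\ref{lem:int}, belongs to $L$
  exactly when $T$ admits no tiling.

  For $\M_\leqslant$, take
  \[
    \varepsilon_0=\forall x\,P(x),\qquad
    \varepsilon_{k+1}=
      \forall x\,\bigl(P(x)\vee(P(x)\to\varepsilon_k)\bigr).
  \]
  The sentences $\varepsilon_k^\circ$ obey the same recursion as the
  $\lambda_k$, with an extra $\Box$ in front at each step. For
  $k\leqslant n$, the worlds satisfying $\lambda_k$ form an upward closed
  set, by Lemma~\ref{lem:levels} and~(i). So $\lambda_k$ and
  $\Box\lambda_k$ are true at the same worlds of~$\M_\leqslant$. By
  induction on $k$, so are $\lambda_k$ and~$\varepsilon_k^\circ$.

  For $\M_<$, take $\varepsilon_k=\Box^{k-1}\forall x\,P(x)$, so that
  $\varepsilon_k^\circ$ is equivalent to $\Box^k\lambda_0$. The sentence
  $\lambda_0$ is true exactly at level~$0$. If $k<n$ and a sentence
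  $\psi$ is true in $\M_<$ exactly at the levels up to $k$, then, by~(i)
  and~(ii), $\Box\psi$ is true exactly at the levels up to $k+1$. Hence
  the $\varepsilon_k^\circ$ define the levels.
\end{proof}

\begin{corollary}
  \label{cor:int}
  The positive fragment with two variables and one monadic letter is
  undecidable for $\Lg{QInt}$ and, more generally, for every logic in
  $[\Lg{QBL},\Lg{QKC}]$ or $[\Lg{QBL},\Lg{QFL}]$.
\end{corollary}

\begin{remark}
  Since $\Lg{QKC}^\ast$ and $\Lg{QFL}^\ast$ are defined by models with
  constant domains, Theorem~\ref{thm:main} also covers the
  constant-domain versions of the logics in Corollary~\ref{cor:int}.
\end{remark}

\section{Discussion}
\label{sec:discussion}

Two features of the construction allow it to treat so many logics at
once. First, Lemma~\ref{lem:tiling} uses neither transitivity, nor
reflexivity, nor heredity, so it applies equally to $\Lg{QK}$ and
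$\Lg{QBL}$. Second, the extension of $P$ grows along the order of the
countermodel. This is what intuitionistic semantics requires, and it
also makes the sentences $\lambda_k$ insensitive to loops and backward
edges. For this reason, $\Lg{QKTB}$ needs no separate argument.

The method has limits. The height of the countermodel grows with the
number of tile types, so we do not reach logics of bounded depth. For
those logics, and for recursive inseparability, see~\cite{Rybakov25}.
The countermodel also has infinite antichains, which rules out logics of
linear frames. Finally, our levels cannot be recovered in the same way
when every world sees every other. The argument therefore says nothing
about the two-variable fragment of $\Lg{QS5}$ with one monadic letter,
which Rybakov and Shkatov~\cite{RSh19} conjectured to be decidable.

\begin{thebibliography}{99}

\bibitem{Berger66} R.~Berger. \emph{The Undecidability of the Domino
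    Problem}. Memoirs of the American Mathematical Society 66, 1966.

\bibitem{BGG97} E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich. \emph{The
    Classical Decision Problem}. Springer, 1997.

\bibitem{ChRyb03} A.~Chagrov and M.~Rybakov. How many variables does one
  need to prove PSPACE-hardness of modal logics? \emph{Advances in Modal
    Logic}, 4:71--82, 2003.

\bibitem{ChZ} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}.
  Oxford University Press, 1997.

\bibitem{GShS} D.~Gabbay, V.~Shehtman, and D.~Skvortsov.
  \emph{Quantification in Nonclassical Logic, Volume~1}. Elsevier, 2009.

\bibitem{Halpern95} J.~Y. Halpern. The effect of bounding the number of
  primitive propositions and the depth of nesting on the complexity of
  modal logic. \emph{Artificial Intelligence}, 75(2):361--372, 1995.

\bibitem{KMW62} A.~S. Kahr, E.~F. Moore, and H.~Wang.
  Entscheidungsproblem reduced to the $\forall\exists\forall$ case.
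  \emph{Proceedings of the National Academy of Sciences of the USA},
  48:365--377, 1962.

\bibitem{KKZ05} R.~Kontchakov, A.~Kurucz, and M.~Zakharyaschev.
  Undecidability of first-order intuitionistic and modal logics with two
  variables. \emph{Bulletin of Symbolic Logic}, 11(3):428--438, 2005.

\bibitem{Kripke62} S.~A. Kripke. The undecidability of monadic modal
  quantification theory. \emph{Zeitschrift f\"ur mathematische Logik und
    Grundlagen der Mathematik}, 8:113--116, 1962.

\bibitem{MMO65} S.~Maslov, G.~Mints, and V.~Orevkov. Unsolvability in
  the constructive predicate calculus of certain classes of formulas
  containing only monadic predicate variables. \emph{Soviet Mathematics
    Doklady}, 6:918--920, 1965.

\bibitem{Rybakov08} M.~Rybakov. Complexity of intuitionistic
  propositional logic and its fragments. \emph{Journal of Applied
    Non-Classical Logics}, 18(2--3):267--292, 2008.

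\bibitem{Rybakov25} M.~Rybakov. Recursive inseparability of classical
  theories of a binary predicate and non-classical logics of a unary
  predicate. arXiv:2505.00524, 2025.

\bibitem{RSh19} M.~Rybakov and D.~Shkatov. Undecidability of first-order
  modal and intuitionistic logics with two variables and one monadic
  predicate letter. \emph{Studia Logica}, 107:695--717, 2019. Corrected
  version: arXiv:1706.05060.

\bibitem{Visser81} A.~Visser. A propositional logic with explicit fixed
  points. \emph{Studia Logica}, 40:155--175, 1981.

\end{thebibliography}

\end{document}
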